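\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\O{{\mathcal O}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}

\title{Primitive covers that are not of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1cm}

\begin{abstract}
We prove a Noether--Fano inequality for primitive covers of any degree and dimension, with arbitrary singularities. It implies that the primitive covers of fixed degree of a Calabi--Yau manifold of Picard number one are of general type outside finitely many families.
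\end{abstract}

\section*{Introduction}

A classical way to present an algebraic variety is by a dominant rational map $f:Y\dashrightarrow \PP^n$ of finite degree $k$, and an old problem is to read off the birational type of $Y$ from the branch hypersurface $B$. For double covers the Hurwitz formula gives an answer: if $Y$ is not of general type, then either $B$ has degree $d\le 2n+2$, or $B$ has a point of multiplicity at least $d/(n+1)$. Inequalities of this kind underlie the Castelnuovo--Enriques classification of rational double planes \cite{CE}, and they hold for all Galois covers.

For other covers the ramification divisor may be only a small part of $f^{-1}(B)$, and the argument breaks down. The published work that we know of concerns mostly surfaces. Faenzi--Polizzi--Vall\`es \cite{FPV}, continuing work of Du Val, showed that general triple planes with $p_g=q=0$ belong to at most twelve numerical types, and Ciliberto--Miranda \cite{CM1} studied triple planes with $d\le 10$. There is no bound on $d$ once bad singularities are allowed. For each $k\ge 3$, Ciliberto--Miranda \cite{CM2} constructed infinitely many Cremona inequivalent families of rational $k$-tuple planes, whose branch curves have a point of multiplicity $d-2k+2$.

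Here we prove that a point of high multiplicity is always present, in every degree and every dimension. We only require that $f$ is {\em primitive}, meaning that $k\ge2$ and that $f$ is not a composition of two maps of smaller degree.

\begin{theorem}\label{mainthm}
For all $n,k\ge 2$ there is an explicit constant $C=C(n,k)$ with the following property. Let $f:Y\dashrightarrow\PP^n$ be a primitive cover of degree $k$, whose reduced branch hypersurface $B$ has degree $d$. If $Y$ is not of general type, then $B$ has a point of multiplicity at least
$$\frac{d-C}{n+1}.$$
\end{theorem}

The denominator $n+1$ is optimal, and the statement is false without primitivity (Remarks \ref{sharp} and \ref{imprimitive}). The theorem is a special case of a bound for the canonical threshold of $B$ on a variety of Picard number one (Theorem \ref{general}). When the canonical class of the base is trivial, the singularities of $B$ play no role at all, and we get a finiteness theorem.

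\begin{theorem}\label{cythm}
Let $X$ be a smooth projective variety of dimension at least two, with $K_X\equiv 0$ and Picard number one. For each $k$, the primitive covers $Y\dashrightarrow X$ of degree $k$ with $Y$ not of general type belong to finitely many families. Only finitely many of them have $Y$ birational to a smooth projective variety with numerically trivial canonical class.
\end{theorem}

The proofs compare the positivity of the different sheets of the cover. Two sheets meet along the ramification divisor, and this produces a divisor in $Y\times_XY$ on which the two projections agree. Using the flow of a vector field, we find a birational model on which this divisor is not very negative. The Hodge index theorem then shows that the adjoint divisors of the two sheets are comparable, and primitivity carries the comparison to all sheets. The use of the Hodge index theorem on such a fiber product goes back to Kulikov's work on generic covers of the plane \cite{Ku}, and its use together with a tubular neighbourhood goes back to Nori \cite{No}.

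For $\PP^n$ our results stop short of a classification up to Cremona transformations; see Remark \ref{window}.

\section{Preliminaries}

The ground field is $\CC$. For $\QQ$-Cartier divisors on a normal projective variety, $D\ge D'$ means that $D-D'$ is effective, and $D\succeq D'$ means that $D-D'$ is pseudoeffective. The second relation can be checked after pulling back by a generically finite surjective morphism. We often use the same letter for a divisor and its pullbacks. If $A$ and $A'$ are nef on an $n$-fold, Siu's inequality \cite[Theorem 2.2.15]{La} says that
\begin{equation}\label{siu}
A^n>n\,A^{n-1}\cdot A'\quad\Longrightarrow\quad A-A'\text{ is big}.
\end{equation}
We write $\vol(Y)$ for the volume of the canonical class of a smooth projective model of $Y$.

A pair $(X,tB)$ is {\em canonical} if $K_{\widetilde X}+t\widetilde B\ge \mu^*(K_X+tB)$ for every resolution $\mu:\widetilde X\to X$, where $\widetilde B$ is the strict transform. This holds if $X$ is smooth and $t\mult_xB\le 1$ for all $x$ \cite[3.14]{Ko2}.

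\subsection{Primitive covers}

A {\em cover} of a normal projective variety $X$ is a dominant, generically finite rational map $f:Y\dashrightarrow X$ from an irreducible variety, considered up to birational equivalence of $Y$ over $X$. Its {\em branch divisor} $B$ is the reduced union of the prime divisors of $X$ which ramify in $\CC(Y)$.

Let $f$ have degree $k$, let $W$ be a smooth projective model of the Galois closure, and let $p_1,\dots,p_k:W\dashrightarrow Y$ be the $k$ rational maps over $X$. The Galois group $G$ permutes them. The components of $Y\times_XY$ dominating $X$ correspond to the orbits of $G$ on ordered pairs $(i,j)$.

If $f$ is primitive, then $G$ is a primitive permutation group. In that case each orbit of pairs with $i\ne j$ is the edge set of a directed graph in which any vertex can be reached from any other. Indeed, every vertex has an outgoing edge, so the graph has a directed cycle, and its strongly connected components form a system of blocks. This is Higman's criterion for primitivity.

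\begin{lemma}\label{families}
Let $X$ be a smooth polarized variety. The covers of $X$ of fixed degree whose branch divisors have bounded degree belong to finitely many algebraic families.
\end{lemma}

\begin{proof}
By purity, these are connected \'etale covers of complements $X\setminus B_s$, where $s$ runs through a scheme $S$ of finite type. We may take $S$ integral. After shrinking $S$, the complements form a topological fiber bundle. Their fundamental groups are finitely generated, so the number of covers of the given degree is finite and independent of $s$. The geometric generic fiber has the same number of covers. After a generically finite base change and further shrinking, these covers spread out and remain connected and pairwise non-isomorphic on every fiber. We conclude by Noetherian induction.
\end{proof}

\subsection{Two lemmas on nef divisors}

The first lemma combines many divisors without adding up their negativity.

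\begin{lemma}\label{max}
Let $N$ be a $\QQ$-divisor on a smooth projective variety $V$, and let $D_1,\dots,D_l$ be effective $\QQ$-divisors such that each $D_i+N$ is nef. There is a smooth projective birational model $V'\to V$ such that $D+N$ is nef, where $D$ is the coefficientwise maximum of the pullbacks of the $D_i$ to $V'$.
\end{lemma}

\begin{proof}
Suppose that $l=2$, and let $V'$ be a resolution of the ideal $\O(-mD_1)+\O(-mD_2)$, with $m$ sufficiently divisible. Then $D-D_1$ and $D-D_2$ are effective with disjoint supports. Given an irreducible curve $\gamma$, choose $i$ such that $\gamma$ is not in the support of $D-D_i$. Then $(D+N)\cdot\gamma\ge (D_i+N)\cdot \gamma\ge0$. Disjointness also shows that the maximum commutes with further pullbacks, so the general case follows by induction.
\end{proof}

The second lemma says that if such a divisor accounts for a definite fraction of a nef class with respect to one polarization, then it does so with respect to the class itself.

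\begin{lemma}\label{hodge}
Let $A$ and $M$ be nef and big $\QQ$-divisors on a smooth projective $n$-fold. Let $D$ be an effective $\QQ$-divisor such that $A\succeq D$ and $D+aA$ is nef, where $a\ge0$. Then
$$
\frac{D\cdot A^{n-1}}{A^n}\ \ge\ \left(\frac{1}{4(a+1)}\cdot\frac{D\cdot M^{n-1}}{A\cdot M^{n-1}}\right)^{2^{n-1}}.
$$
\end{lemma}

\begin{proof}
For $0\le i\le n-1$, put
$$r_i=\frac{D\cdot A^i\cdot M^{n-1-i}}{A^{i+1}\cdot M^{n-1-i}}\in[0,1].$$
Fix $i\le n-2$ and consider the bilinear form $(x,y)=x\cdot y\cdot A^i\cdot M^{n-2-i}$ on divisor classes. We have $(A,A)>0$, and the form is negative semidefinite on $A^\perp$ by the Hodge index theorem. Write $D=rA+D'$ and $M=sA+M'$ with $D',M'\in A^\perp$, so that $r=r_{i+1}$ and $s=(A,M)/(A,A)$.

Since $D$ is effective and $D+aA$ is nef, $(D,D)\ge -ar(A,A)$. Also $(M,M)\ge0$. Hence
$$-(D',D')\le (r^2+ar)(A,A),\qquad -(M',M')\le s^2(A,A).$$
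The Cauchy--Schwarz inequality gives
$$(D,M)=r(A,M)+(D',M')\le \bigl(r+\sqrt{r^2+ar}\bigr)(A,M).$$
As $r\le 1$, we get $r_i\le 2\sqrt{(a+1)r_{i+1}}$. The numbers $u_i=r_i/(4(a+1))$ therefore satisfy $u_{i+1}\ge u_i^2$, and $r_{n-1}\ge u_{n-1}\ge u_0^{2^{n-1}}$.
\end{proof}

\section{The ramification divisor}

In this section $X$ is a normal $\QQ$-factorial projective variety of dimension $n\ge2$ and Picard number one, $H$ is a very ample divisor, and $f:Y\dashrightarrow X$ is a primitive cover of degree $k$. We write
$$K_X\equiv-\lambda H,\qquad B\equiv dH,$$
and we assume that $\lambda\ge0$.

By \cite{BCHM} we may replace $Y$ by a minimal model over $X$. Thus $Y$ is projective with $\QQ$-factorial terminal singularities, $f$ is a morphism, and $K_Y$ is $f$-nef. Let $M=f^*H$. By the cone theorem \cite[Theorem 3.7]{KM}, each $K_Y$-negative extremal ray is spanned by a curve $\gamma$ with $-K_Y\cdot\gamma\le 2n$. Such a curve is not contracted by $f$, so $M\cdot\gamma\ge1$. It follows that $K_Y+2nM$ is nef, and that
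$$L=K_Y+(2n+1)M$$
is nef and big.

Choose a general linear projection $\varphi:X\to\PP^n$. It is finite, and \'etale at the generic points of $B$. Let $g=\varphi\circ f$, and let $J$ be the effective Weil divisor defined on the smooth locus of $Y$ by the Jacobian determinant of $g$. Then $J\sim K_Y+(n+1)M$, so
\begin{equation}\label{LJ}
L\sim J+nM.
\end{equation}

\subsection{A neighbourhood of a ramification divisor}

Let $R\subset Y$ be a prime divisor which dominates a component of $B$ and has ramification index $e\ge2$. Near a general point of $R$ there are analytic coordinates in which
\begin{equation}\label{local}
g(x_1,\dots,x_{n-1},z)=(x_1,\dots,x_{n-1},z^e).
\end{equation}
Put $\zeta=\exp(2\pi i/e)$. There is a unique local automorphism which preserves $g$, fixes $R$ pointwise and acts by $\zeta$ on its normal direction, namely $z\mapsto \zeta z$. It also preserves $f$, because $\varphi$ is \'etale at the general point of $f(R)$. We call it the {\em inertia transformation}.

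We have no control over the singularities of $R$, or over the degeneration of $f$ at special points of $R$. The next proposition deals with both by a single normalized blow-up.

\begin{proposition}\label{tube}
There is a projective birational morphism $Y^\circ\to Y$, with $Y^\circ$ normal, such that the strict transform $R^\circ$ of $R$ has the following properties.
\begin{enumerate}[(i)]
\item $R^\circ$ is $\QQ$-Cartier, and $R^\circ+(e+1)J$ is numerically trivial on $R^\circ$.
\item For every $y\in R^\circ$, the inertia transformation extends to an automorphism of the analytic germ $(Y^\circ,y)$, which preserves $f$ and fixes $R^\circ$ pointwise.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a global vector field $\partial$ on $\PP^n$ which is not tangent to $g(R)$ at its general point, and an integer $m\ge1$ such that $mJ$ is Cartier.

{\em The blow-up.} Let $U\subset Y$ be an affine open set on which $mJ$ has an equation $u$, and let $U'\to U$ be the normalization of $\{j^m=u\}$. This is a $\mu_m$-cover, possibly disconnected, which is \'etale in codimension one. The function $j$ is an equation for $J$ on $U'$.

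Let $v$ be the rational vector field on $U'$ with $dg(v)=j\partial$. By Cramer's rule it is regular in codimension one, so it is a derivation of the normal ring $\O(U')$. Define
$$b_i=v^i(j),\qquad c=b_{e-1},\qquad \mathfrak a=(b_0,\dots,b_{e-2},c^2).$$
In the coordinates \eqref{local}, $j$ is a unit times $z^{e-1}$, and $v(z)$ is a unit. So for $0\le i\le e-1$ the function $b_i$ vanishes to order exactly $e-1-i$ along the preimage of $R$.

If $j$ is multiplied by a unit $\epsilon$, then so is $v$. By induction on $i$,
\begin{equation}\label{change}
b_i\ \text{ is replaced by }\ \epsilon^{i+1}b_i \ \text{ modulo }\ (b_0,\dots,b_{i-1}).
\end{equation}
In particular $\mathfrak a$ does not change. The $b_i$ are eigenfunctions for $\mu_m$, and the quotient by $\mu_m$ of the normalized blow-up of $\mathfrak a$ is the normalized blow-up of $U$ along $(b_0^m,\dots,b_{e-2}^m,c^{2m})$. Two choices of $u$ give \'etale locally isomorphic covers, so by \eqref{change} the integral closures of these ideals glue to an ideal sheaf on $Y$. Let $Y^\circ$ be its normalized blow-up. The morphism $Y^\circ\to Y$ is an isomorphism at the generic point of $R$.

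{\em A product structure.} Let $Z$ be the normalized blow-up of $U'$ along $\mathfrak a$, let $S\subset Z$ be the strict transform of the preimage of $R$, and let $y\in S$. For $i\le e-2$ the function $c^2/b_i$ has a pole along $S$. Hence $\mathfrak a\O_Z$ is generated by $c^2$ at $y$, and $y$ lies on the normalization of the chart with coordinate ring
$$\O(U')[\beta_0,\dots,\beta_{e-2}],\qquad \beta_i=b_i/c^2.$$
The derivation $w=cv$ preserves this ring, since
\begin{align*}
w(\beta_i)&=c\beta_{i+1}-2\beta_i\,v(c)\qquad (i<e-2),\\
w(\beta_{e-2})&=1-2\beta_{e-2}\,v(c).
\end{align*}
In characteristic zero a derivation extends to the normalization \cite{Se}, so $w$ is regular near $y$.

Put $\beta=\beta_{e-2}$. We have $w(\beta)=1$ on $\{\beta=0\}$. Thus the flow of $w$ identifies an analytic neighbourhood of $y$ in $Z$ with a neighbourhood of $(y,0)$ in $\{\beta=0\}\times\CC$. (To see this on a singular space, extend $w$ to an ambient manifold and straighten it there; see \cite{Ro}.) As $Z$ is normal, so is $\{\beta=0\}$ near $y$. It is therefore locally irreducible, and coincides with $S$ near $y$. We write the points of this neighbourhood as $(y',\tau)\in S\times\CC$, so that $w=\partial/\partial\tau$.

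Let $c_0(y')=c(y',0)$. The equation $w(c)=c\,v(c)$ shows that $c$ is $c_0$ times a unit. For $i\le e-2$ we have $w(b_i)=cb_{i+1}$ and $b_i(y',0)=0$. Integrating successively for $i=e-2,\dots,0$ gives
\begin{equation}\label{orders}
b_i=c_0^{\,e-i}\,\tau^{e-1-i}\cdot(\text{unit}).
\end{equation}

{\em Proof of (i).} The invariant function $\beta^m$ is a local equation for $mR^\circ$, so $R^\circ$ is $\QQ$-Cartier. By \eqref{orders}, the functions $\beta_i$ with $i<e-2$ are divisible by $\tau^2$, and the functions $b_i/c$ with $i\le e-2$ are divisible by $\tau$. So \eqref{change} shows that replacing $j$ by $\epsilon j$ replaces $\beta$ by
$$\epsilon^{(e-1)-2e}\beta=\epsilon^{-(e+1)}\beta\quad\text{modulo }\tau^2.$$
The transition functions of $\O(mR^\circ+m(e+1)J)$, with respect to the local equations $\beta^mu^{e+1}$, are therefore equal to $1$ on $R^\circ$.

{\em Proof of (ii).} Let $\psi_t$ be the flow of $\partial$ on $\PP^n$. From $dg(w)=cj\,\partial$ we obtain
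$$g(y',\tau)=\psi_{\theta(y',\tau)}\bigl(g(y',0)\bigr),\qquad \theta(y',\tau)=\int_0^\tau (cj)(y',\tau')\,d\tau'.$$
As $j=b_0$, equation \eqref{orders} gives $\theta=c_0^{\,e+1}\tau^e\cdot(\text{unit})$. After multiplying $\tau$ by an $e$-th root of this unit, we get a product structure $(y',\sigma)$ in which $\theta=c_0^{\,e+1}\sigma^e$. The automorphism
$$(y',\sigma)\longmapsto(y',\zeta\sigma)$$
preserves $g$, and it is the inertia transformation near general points of $S$. By the identity principle it preserves $f$. By uniqueness of the inertia transformation it commutes with the stabilizer of $y$ in $\mu_m$. Hence it descends to $Y^\circ$.
\end{proof}

\begin{corollary}\label{F}
There is a normal projective birational model $\Gamma$ of a non-diagonal dominant component of $Y\times_XY$, with projections $p,q:\Gamma\to Y$, and a $\QQ$-Cartier prime divisor $F\subset\Gamma$ with the following properties: $p$ maps $F$ birationally onto $R$; $p=q$ on $F$; $F\le p^*J$; and $F+(k+1)p^*L$ is nef.
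\end{corollary}

\begin{proof}
For $y\in R^\circ$, the graph of the automorphism in Proposition \ref{tube}(ii) is an analytic branch at $(y,y)$ of a non-diagonal dominant component of $Y^\circ\times_XY^\circ$. These branches are compatible as $y$ varies, by uniqueness of the inertia transformation. Since $R^\circ$ is connected, they belong to a single component. Let $\Gamma$ be its normalization.

The branches are normal, and they define a holomorphic map $R^\circ\to\Gamma$. Its image $F$ is a prime divisor, along which the first projection $\Gamma\to Y^\circ$ is a local analytic isomorphism. Hence $F$ is $\QQ$-Cartier and $F+(e+1)p^*J$ is numerically trivial on $F$. By construction $p=q$ on $F$. The effective divisor $p^*J$ has coefficient $e-1\ge1$ along $F$.

Finally, $L$ and $L-J$ are nef and $e\le k$. So $F+(k+1)p^*L$ has non-negative degree on the curves contained in $F$. The same holds for all other curves, because $F$ is effective.
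\end{proof}

\subsection{Comparing the sheets}

Define
$$C_0=2^{n-1}(32k^4)^{2^{n-1}},\qquad C_1=kC_0^{\,k-1},\qquad C=(2n+1)C_1.$$
We choose the model $W$ of the Galois closure so that the maps $p_i:W\to Y$ are morphisms.

\begin{proposition}\label{sheets}
If $d\ge 2n+1$, then $C_1\,p_1^*L\succeq p_1^*L+\cdots+p_k^*L$.
\end{proposition}

\begin{proof}
For each component of $B$, choose one ramification divisor above it and apply Corollary \ref{F}. There are fewer than $k$ non-diagonal dominant components of $Y\times_XY$. So one of them is obtained from components $B_1,\dots,B_l$ of $B$ with
$$\sum_{i=1}^l B_i\cdot H^{n-1}\ge \frac dk\,H^n.$$
Let $V$ be a smooth projective model of this component which dominates the corresponding varieties $\Gamma_1,\dots,\Gamma_l$, and let $p,q:V\to Y$ be the projections. We apply Lemma \ref{max} to the pullbacks of $F_1,\dots,F_l$. After a modification of $V$, we obtain an effective $\QQ$-divisor $D$ such that
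\begin{enumerate}[(a)]
\item $p=q$ on the support of $D$;
\item $D\le p^*J$, and hence $p^*L\succeq D$ by \eqref{LJ};
\item $D+(k+1)p^*L$ is nef;
\item $D\cdot M^{n-1}\ge (d/k)H^n$.
\end{enumerate}
Here $M=p^*f^*H=q^*f^*H$. Property (d) holds because $D$ contains the strict transforms of the $F_i$, which dominate the distinct divisors $B_i$.

Put $A=p^*L+q^*L$. The Hurwitz formula gives $f_*K_Y\sim kK_X+B'$ with $0\le B'\le (k-1)B$. Since $\lambda\ge0$ and $d\ge 2n+1$, on $Y$ we have
$$L\cdot M^{n-1}\le \bigl((k-1)d+k(2n+1)\bigr)H^n\le 2kd\,H^n.$$
The maps $p$ and $q$ have degree less than $k$, so $A\cdot M^{n-1}\le 4k^2d\,H^n$. By (d), the ratio of $D\cdot M^{n-1}$ to $A\cdot M^{n-1}$ is at least $1/(4k^3)$. Lemma \ref{hodge} applies with $a=k+1$, and $4(a+1)\le 8k$. It gives
$$A^n\le (32k^4)^{2^{n-1}}\,D\cdot A^{n-1}.$$
On the other hand, (a) and (b) give
$$D\cdot A^{n-1}=2^{n-1}D\cdot (p^*L)^{n-1}\le 2^{n-1}(p^*L)^n.$$
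Expanding $A^n$, we conclude that
$$n\,(p^*L)^{n-1}\cdot q^*L<A^n\le C_0\,(p^*L)^n.$$
Hence $C_0\,p^*L\succeq q^*L$ by \eqref{siu}.

On $W$ this says that $C_0\,p_i^*L\succeq p_j^*L$ for all $(i,j)$ in one non-diagonal orbit of $G$. As $f$ is primitive, every vertex $j$ can be reached from $1$ along at most $k-1$ such edges. So $C_0^{\,k-1}p_1^*L\succeq p_j^*L$ for every $j$, and we sum over $j$.
\end{proof}

\begin{corollary}\label{branch}
If $d\ge 2n+1$, there are resolutions $\widetilde X\to X$ and $\widetilde Y\to Y$ such that $f$ lifts to a morphism $\tilde f:\widetilde Y\to\widetilde X$ and
$$C_1\bigl(K_{\widetilde Y}+(2n+1)M\bigr)\succeq \tilde f^*\widetilde B,$$
where $\widetilde B$ is the strict transform of $B$.
\end{corollary}

\begin{proof}
By flattening \cite{RG}, there is a projective resolution $\widetilde X\to X$ such that the main component of $Y\times_X\widetilde X$ is finite over $\widetilde X$. Let $Y'$ be the normalization of this component, with finite morphism $\pi:Y'\to\widetilde X$. Let $J'$ be the pullback of $J$ to $Y'$. It is effective and contains a ramification divisor above each component of $B$, so $\pi_*J'\ge\widetilde B$.

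We may assume that the maps $p_i$ factor through $Y'$. Locally on $\widetilde X$, a multiple of $J'$ is the divisor of a function, and its pushforward is the divisor of the norm of that function. The pullback of $\pi_*J'$ to $W$ is therefore $\sum_ip_i^*J$. By \eqref{LJ} and Proposition \ref{sheets},
$$C_1\,p_1^*L\succeq\sum_ip_i^*J\ge p_1^*\pi^*\widetilde B.$$
Hence $C_1L\succeq\pi^*\widetilde B$ on $Y'$. Let $\widetilde Y$ be a resolution of $Y'$. Since $Y$ is terminal, $K_{\widetilde Y}+(2n+1)M\succeq L$, and the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm}}

We can now state the general form of the inequality. The constant does not depend on $X$ or on $H$.

\begin{theorem}\label{general}
Let $X$, $H$, $\lambda$, $f$ and $d$ be as at the beginning of this section, and let $t>0$ be a rational number such that $(X,tB)$ is canonical. If $t(d-C)>\lambda$, then $Y$ is of general type, and
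$$\vol(Y)\ge k\,H^n\left(\frac{t(d-C)-\lambda}{1+Ct}\right)^n.$$
\end{theorem}

\begin{proof}
We have $d>C\ge 2n+1$, so Corollary \ref{branch} applies. Using the Hurwitz formula, then the assumption on $(X,tB)$, and then that corollary, we get
\begin{align*}
K_{\widetilde Y}\succeq \tilde f^*K_{\widetilde X}&\succeq (td-\lambda)M-t\tilde f^*\widetilde B\\
&\succeq (td-\lambda)M-tC_1\bigl(K_{\widetilde Y}+(2n+1)M\bigr).
\end{align*}
That is, $(1+C_1t)K_{\widetilde Y}\succeq\bigl(t(d-C)-\lambda\bigr)M$. Now $M$ is nef with $M^n=kH^n$, and $C_1\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Take $X=\PP^n$, so that $\lambda=n+1$. The branch divisor is non-empty, by purity and simple connectedness. If $m$ is the largest multiplicity of a point of $B$, then $(\PP^n,\frac1mB)$ is canonical. As $Y$ is not of general type, Theorem \ref{general} gives $(d-C)/m\le n+1$.
\end{proof}

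\begin{corollary}\label{irreducible}
The conclusion of Theorem \ref{mainthm} holds for every cover of degree $k$ with irreducible branch hypersurface, primitive or not.
\end{corollary}

\begin{proof}
A minimal non-trivial intermediate field gives a primitive cover $Y_1\dashrightarrow\PP^n$ of degree at most $k$. Its branch divisor is non-empty, hence equal to $B$. If $Y$ is not of general type, neither is $Y_1$. It remains to note that $C(n,k)$ increases with $k$.
\end{proof}

Mild singularities of the cover force $B$ to have small multiplicities. This gives an analogue, in every degree and dimension, of the finiteness result of \cite{FPV}.

\begin{corollary}
Fix $n,k\ge2$ and $v\ge0$. The primitive finite morphisms $f:Y\to\PP^n$ of degree $k$, where $Y$ has rational singularities and $\vol(Y)\le v$, belong to finitely many families.
\end{corollary}

\begin{proof}
We claim that $\mult_xB\le(2n-1)k$ for every $x\in\PP^n$. Granting this, Theorem \ref{general} with $t=1/((2n-1)k)$ bounds $d$, and Lemma \ref{families} applies.

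Let $\mathcal R$ be the valuation ring of the exceptional divisor of the blow-up of $x$, with uniformizer $z$. Since $Y$ is Cohen--Macaulay, $E=(f_*\O_Y)_x\otimes\mathcal R$ is free of rank $k$ over $\mathcal R$. Let $\overline E$ be its integral closure in $\CC(Y)$, and let $E^\vee\supset\overline E^\vee$ be the duals under the trace form. Local sections of $\omega_Y$ remain regular on a resolution, and the blow-up has discrepancy $n-1$. By duality for finite morphisms this gives $E^\vee\subset z^{1-n}\overline E^\vee$. Hence $\overline E/E$ has length at most $(n-1)k$.

The discriminant of $\overline E$ has order at most $k-1$, so that of $E$ has order at most $2(n-1)k+k-1$. As the discriminant of $f_*\O_Y$ vanishes on $B$, the claim follows.
\end{proof}

\begin{remark}\label{sharp}
The denominator in Theorem \ref{mainthm} cannot be decreased for any $n$ and $k$. Let $\PP^n\dashrightarrow\PP^1$ be a general pencil of hypersurfaces of degree $n+1$. Pull back a cover of $\PP^1$ with monodromy $S_k$, branched over $m$ general points. The result is a primitive cover of $\PP^n$ which is birationally fibered in Calabi--Yau hypersurfaces, so it is not of general type. Here $d=(n+1)m$, the largest multiplicity of $B$ is $m$, and $m$ can be arbitrarily large.
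\end{remark}

\begin{remark}\label{imprimitive}
For an imprimitive counterexample, let $\Sigma$ be a hyperelliptic curve of genus $\gamma$, and consider the cover of degree four
$$\Sigma\times\PP^1\longrightarrow\PP^1\times\PP^1\longrightarrow \operatorname{Sym}^2\PP^1=\PP^2.$$
The source is ruled. The branch curve consists of a conic and $2\gamma+2$ of its tangent lines, so it has unbounded degree and only double points.
\end{remark}

\begin{remark}\label{window}
If $Y$ is not of general type and $d>C$, Theorem \ref{general} bounds the canonical threshold of $B\subset\PP^n$ by $(n+1)/(d-C)$. To lower the degree by the Noether--Fano method, one needs a threshold smaller than $(n+1)/d$. The covers in Remark \ref{sharp} lie at the lower end of the interval between these two numbers. We do not determine all covers whose threshold lies in this interval.
\end{remark}

\section{Calabi--Yau manifolds}

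Let $X$ be a smooth projective variety of Picard number one with $K_X\equiv0$. Examples are smooth quintic threefolds and very general polarized hyperk\"ahler manifolds. Now $\lambda=0$, and any positive value of $t$ will do in Theorem \ref{general}.

\begin{proposition}\label{cydegree}
Let $H$ be very ample on $X$, and let $Y\dashrightarrow X$ be a primitive cover of degree $k$ with branch divisor $B\equiv dH$. If $d>C(n,k)$, then $Y$ is of general type.
\end{proposition}

\begin{proof}
As $X$ is smooth, $(X,tB)$ is canonical for all small $t>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cythm}]
The first assertion follows from Proposition \ref{cydegree} and Lemma \ref{families}.

For the second, let $f:Y\dashrightarrow X$ be a primitive cover of degree $k$, with $Y$ smooth and projective and $K_Y\equiv0$. The canonical bundle of $X$ is torsion, by the Beauville--Bogomolov decomposition. A nowhere vanishing pluricanonical form on $X$ pulls back to a non-zero regular pluricanonical form on $Y$, which has no zeros because $K_Y\equiv0$. So $f$ is \'etale wherever it is defined, and every ramification divisor is exceptional over $Y$. Exceptional divisors over a smooth variety are ruled \cite[VI.1.2]{Ko1}. Hence the components of $B$ are uniruled, and their degrees are bounded by Proposition \ref{cydegree}.

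There are only finitely many uniruled prime divisors of bounded degree on $X$. To see this, stratify the parameter space of prime divisors of bounded degree into finitely many connected pieces, over which the universal divisor has a simultaneous resolution. Uniruledness is constant in smooth projective families \cite[IV.1.10]{Ko1}. A stratum of positive dimension with uniruled members would make $X$ uniruled, which is impossible.

Thus there are finitely many possibilities for $B$. For each of them $\pi_1(X\setminus B)$ is finitely generated, and so has finitely many subgroups of index $k$.
\end{proof}

Taking $Y=X$, we obtain the following statement about rational self-maps.

\begin{corollary}
For each $k$, the variety $X$ has only finitely many primitive dominant rational self-maps of degree $k$, up to precomposition with birational automorphisms.
\end{corollary}

\end{document}
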